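# Every pro-Lie algebra is the Lie algebra of a Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Neeb determined which pro-Lie groups are Lie groups, and which pro-Lie algebras belong to Lie groups with a smooth exponential function. We prove that *every* pro-Lie algebra is the Lie algebra of a Lie group, and that no other weakly complete Lie algebra is. Every infinite-dimensional pro-Lie algebra belongs to a Lie group without an exponential function. In particular, the topological group $c_0$ has a Lie group structure diffeomorphic to $\mathbb R^{\mathbb N}$. This abelian Fréchet–Lie group gives negative answers to three questions of Milnor. We also sharpen the Hofmann–Neeb characterization of Lie groups among pro-Lie groups, and prove that the Lie group structure is unique among those with a weakly complete model space.

## 1. Introduction

We follow the conventions of [HN]. A *Lie group* is a group and a manifold modelled on a real locally convex space, with smooth group operations. A map is *smooth* if it is continuous and all its iterated directional derivatives exist and are jointly continuous. *Regular* means regular in Milnor's sense [Mi].

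A *one-parameter subgroup* is a smooth homomorphism $\mathbb R\to G$; it is determined by its derivative at $0$. If every $x\in\mathbf L(G)$ is tangent to a one-parameter subgroup $\gamma_x$, then $\exp x=\gamma_x(1)$ is the *exponential function* of $G$. Regular Lie groups have a smooth exponential function.

A topological vector space is *weakly complete* if it is isomorphic to $\mathbb R^I$ for some set $I$. *Pro-Lie* groups and algebras are projective limits of finite-dimensional ones. A pro-Lie algebra has a Levi decomposition $\mathfrak g=\mathfrak r\rtimes\prod_{j\in J}\mathfrak s_j$, with $\mathfrak r$ prosolvable and each $\mathfrak s_j$ finite-dimensional simple. It is called *smooth* if all but finitely many $\mathfrak s_j$ are isomorphic to $\mathfrak{sl}_2(\mathbb R)$.

### Previously known results

Hofmann and Neeb [HN, Theorems 1.1–1.3] proved the following.

* A pro-Lie group has a Lie group structure compatible with its topology if and only if it is locally contractible.
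* A pro-Lie algebra is the Lie algebra of a Lie group *with a smooth exponential function* if and only if it is smooth. In that case it belongs to a unique 1-connected *regular* Lie group.

This leaves open whether an algebra such as $\mathfrak{su}(2)^{\mathbb N}$ belongs to any Lie group. Their Problem 9.2 asks for a proof that every Lie group with a pro-Lie algebra has a smooth exponential function, which would imply that it does not. They single out abelian groups with Lie algebra $\mathbb R^{\mathbb N}$ as an important open case. They also ask how far the Lie group structure of a pro-Lie group is unique (Question Q2), and when continuous homomorphisms of such groups are smooth (Problem 9.1).

These problems are instances of three questions posed by Milnor in 1982 for Lie groups with complete model spaces; see [Gl, §§2, 4, 6] and [Ne].

* **(M1)** Does every Lie group have a smooth exponential function?
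* **(M2)** Are 1-connected Lie groups with isomorphic Lie algebras isomorphic?
* **(M3)** Is every continuous homomorphism of Lie groups smooth?

Question (M1) is listed as open in the 2026 monograph [GN]. Han and Saluta [HS] then constructed a non-regular Lie group $H$ modelled on $\mathbb C^{(\mathbb N)}$, and showed that $C^\infty(\mathbb S^1,H)\rtimes\mathbb R$ has no exponential function. Their groups are non-abelian, and their model spaces are neither metrizable nor weakly complete. To my knowledge, Problem 9.2, the Fréchet case of (M1), and questions (M2) and (M3) have remained open.

### New results

**Theorem A.** *Let $\mathfrak g$ be a weakly complete topological Lie algebra.*

1. *$\mathfrak g$ is the Lie algebra of a Lie group if and only if it is a pro-Lie algebra.*
2. *If $\mathfrak g$ is an infinite-dimensional pro-Lie algebra, then it is the Lie algebra of a 1-connected Lie group in which some element of $\mathfrak g$ is tangent to no one-parameter subgroup.*

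No countability assumption is made. Thus the restriction on the simple factors disappears, and the assertion of Problem 9.2 fails for every infinite-dimensional pro-Lie algebra. The simplest example is the following.

**Theorem B.** *The additive group $c_0$ of real null sequences, with its norm topology, has a compatible Lie group structure $G$ diffeomorphic to $\mathbb R^{\mathbb N}$. Its Lie algebra is the abelian Lie algebra $\mathbb R^{\mathbb N}$, and:*

1. *$v\in\mathbb R^{\mathbb N}$ is tangent to a one-parameter subgroup if and only if $v\in c_0$. Hence $G$ has no exponential function and is not regular.*
2. *$G$ and $(\mathbb R^{\mathbb N},+)$ are contractible Fréchet–Lie groups with the same Lie algebra, but they are not isomorphic even as topological groups.*
3. *The continuous homomorphism $G\to\mathbb R$, $x\mapsto\sum_n2^{-n}x_n$, is not smooth.*

So (M1), (M2) and (M3) all fail for abelian groups modelled on a nuclear Fréchet space.

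The established result on connected abelian Lie groups with a Mackey complete model space $E$ is that such a group is regular if and only if it is a quotient of $E$ by a discrete subgroup ([MT], [Gl, §4]). A remark in [HS, §2], citing [GN, Theorem 6.3.3], says that all such groups are regular. Theorem B shows that this needs an additional hypothesis, such as the existence of a smooth exponential function.

On the positive side, these phenomena cannot occur when the underlying topological group is pro-Lie.

**Theorem C.** *For a connected Lie group $G$ modelled on a weakly complete space, the following are equivalent:*

1. *The topological group $G$ is a pro-Lie group.*
2. *$G$ has a smooth exponential function.*
3. *$G$ is regular.*

That (3) implies (1) and (2) was known. The converse implications give the uniqueness statement in the following strengthening of [HN, Theorem 1.1].

**Theorem D.** *For a pro-Lie group $G$, the following are equivalent:*

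1. *$G$ has a compatible Lie group structure.*
2. *There is an identity neighbourhood $U$ such that, for $k=0,1,3$, every continuous map $\mathbb S^k\to U$ is null-homotopic in $G$.*
3. *$G$ has exactly one compatible Lie group structure with a weakly complete model space.*

*The structure in (3) is regular, and continuous homomorphisms between such groups are smooth. None of the dimensions $0,1,3$ can be omitted.*

This answers Q2 and Problem 9.1 for weakly complete model spaces. We do not claim uniqueness among arbitrary model spaces.

The main tool is Theorem 4.1, a smooth version of the Anderson–Kadec homeomorphism $c_0\approx\mathbb R^{\mathbb N}$. The scheme of stabilizing by $\mathbb R^{\mathbb N}$ and then absorbing that factor comes from infinite-dimensional topology [An, BP]. Functions on $c_0$ that depend locally on finitely many coordinates go back to Kuiper; see [PWZ]. Proposition 5.2 uses a nonlinear version of Ciesielski's dyadic description of Hölder spaces [Ci].

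## 2. Quoted results

Numbering in [HN] refers to the arXiv version. The underlying structure theory is due to Hofmann and Morris [HM2]. For a pro-Lie algebra $\mathfrak g$, the letter $\mathfrak i$ always denotes a closed ideal of finite codimension, and $q_{\mathfrak i}$ its quotient map. Every $0$-neighbourhood contains such an ideal.

**(H1)** [HN, 2.5–2.7] There is a functor $\Gamma$ assigning to $\mathfrak g$ a 1-connected pro-Lie group with Lie algebra $\mathfrak g$, namely the projective limit of the 1-connected Lie groups $\Gamma(\mathfrak g/\mathfrak i)$. If $\mathfrak g=\mathfrak r\rtimes\mathfrak s$ with $\mathfrak s=\prod_j\mathfrak s_j$, then $\Gamma(\mathfrak g)=\Gamma(\mathfrak r)\rtimes\prod_j\Gamma(\mathfrak s_j)$.

**(H2)** [HN, 5.1 and the proof of 5.2] The pronilpotent ideal $\mathfrak n=\overline{[\mathfrak r,\mathfrak r]}$ has a closed $\mathfrak s$-invariant complement $\mathfrak e$ in $\mathfrak r$. The map $\mathfrak n\times\mathfrak e\to\Gamma(\mathfrak r)$, $(x,y)\mapsto\exp x\exp y$, is a homeomorphism. Its inverse is a global chart making $\Gamma(\mathfrak r)$ a Lie group with Lie algebra $\mathfrak r$.

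**(H3)** [HN, 5.2, 5.7, 5.8] If $\mathfrak g$ is smooth, then $\Gamma(\mathfrak g)$ is a regular Lie group with Lie algebra $\mathfrak g$ and underlying manifold $\mathfrak n\times\mathfrak e\times\prod_j\Gamma(\mathfrak s_j)$. If a pro-Lie algebra belongs to a Lie group with a smooth exponential function, then it is smooth.

**(H4)** [HN, 5.9, 7.10] A connected regular Lie group whose Lie algebra is pro-Lie is a pro-Lie group. Continuous homomorphisms between regular Lie groups with pro-Lie algebras are smooth.

**(H5)** [HN, 2.1, 3.1, 3.7] Closed subgroups of pro-Lie groups are pro-Lie. A connected pro-Lie group is homeomorphic to $\mathbb R^I\times C\times A$, where $C$ is compact connected semisimple and $A$ is compact connected abelian. If it is locally contractible, it is the quotient of some $\Gamma(\mathfrak h)$, with $\mathfrak h$ smooth, by a discrete central subgroup.

**(M)** [Mi, Theorem 8.1] If $G$ is 1-connected and $H$ is regular, every continuous homomorphism $\mathbf L(G)\to\mathbf L(H)$ integrates to a smooth homomorphism $G\to H$.

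**(W)** An injective continuous linear map $\mathbb R^I\to\mathbb R^J$ with dense image is an isomorphism of topological vector spaces. Indeed, it is the transpose of a linear map $\mathbb R^{(J)}\to\mathbb R^{(I)}$, which must be surjective and injective.

## 3. Spaces with coordinates

A *coordinate space* is a Hausdorff space $X$ together with a family of continuous maps $p_j\colon X\to M_j$ to finite-dimensional manifolds, called its *coordinates*. For a finite set $F$ of indices, write $p_F=(p_j)_{j\in F}$.

A map from an open subset of $X$ to a finite-dimensional manifold is *cylindrical* if, near each point $x$, it has the form $\varphi\circ p_F$ with $F$ finite and $\varphi$ smooth near $p_F(x)$. A *morphism* $X\to Y$ is a continuous map whose composite with each coordinate of $Y$ is cylindrical. Composites of morphisms are morphisms. We write $X\simeq Y$ for isomorphism in this category.

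Subspaces and arbitrary products of coordinate spaces are coordinate spaces in the obvious way. A map into a product is a morphism exactly when its components are. A finite-dimensional manifold has the identity map as its coordinate. The spaces $\mathbb R^I$ and $c_0$ have their usual topologies and coordinates.

**Lemma 3.1.** *The morphisms between open subsets of spaces $\mathbb R^I$ and $\mathbb R^J$ are exactly the smooth maps.*

*Proof.* It suffices to consider real-valued functions. Cylindrical functions are clearly smooth.

Let $f$ be smooth near $x$. By continuity of $df$ at $(x,0)$, there are a finite set $F$ and a neighbourhood $V=V_0\times\mathbb R^{I\setminus F}$ of $x$ such that $|df(y,v)|<1$ for $y\in V$ and $v\in\mathbb R^{I\setminus F}$. Linearity in $v$ forces $df(y,v)=0$. Hence $f|_V$ depends only on the coordinates in $F$. ∎

A *coordinate manifold* is a coordinate space locally isomorphic to open subsets of some fixed $\mathbb R^I$. By Lemma 3.1 these local isomorphisms form a smooth atlas, and morphisms between coordinate manifolds are exactly the smooth maps.

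**Lemma 3.2.** *Let $X$ be a coordinate manifold and $x\in X$. If every $T_xp_F$ is surjective, then*
$$(T_xp_j)_j\colon T_xX\to\prod_jT_{p_j(x)}M_j$$
*is an isomorphism of topological vector spaces.*

*Proof.* The image is dense by hypothesis. Each component of a chart is cylindrical, so a vector annihilated by all $T_xp_j$ is zero. Apply (W). ∎

We will repeatedly use the following construction. Given continuous functions $\ell_n\colon X\to[0,\infty)$ on a coordinate space, put
$$X_\ell=\{x\in X:\ell_n(x)\to0\}.$$
Give $X_\ell$ the coordinates of $X$, and the topology induced by $x\mapsto(x,(\ell_n(x))_n)\in X\times c_0$. For example, $c_0=(\mathbb R^{\mathbb N})_\ell$ with $\ell_n(x)=|x_n|$.

Call a sequence of functions $a_n\colon Z\to[0,\infty)$ *equinull* if, for every $z\in Z$ and $\varepsilon>0$, there is a neighbourhood of $z$ on which $a_n<\varepsilon$ for all sufficiently large $n$. For continuous $a_n$, this says exactly that $(a_n)$ is a continuous map $Z\to c_0$. Consequently:

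> **(T)** A morphism $f\colon Z\to X$ is a morphism into $X_\ell$ if and only if $(\ell_n\circ f)$ is equinull.

In particular, $(\ell_n)$ is equinull on $X_\ell$. If the $a_n$ are continuous and equinull and $0<q<1$, then
$$\sum_{m<n}q^{n-m}a_m\qquad\text{and}\qquad\max_{m\le n}(m/n)^2a_m \tag{1}$$
are equinull. To see this, split the indices $m$ into a fixed finite set and a tail on which $a_m<\varepsilon$.

## 4. A smooth Anderson–Kadec theorem

**Theorem 4.1.** $c_0\simeq\mathbb R^{\mathbb N}$.

The proof rests on two lemmas. Throughout, $\mathbb N=\{1,2,\dots\}$.

**Lemma 4.2.** $\mathbb R^{\mathbb N}\times c_0\simeq\mathbb R^{\mathbb N}$.

*Proof.* Choose smooth functions $\omega$ and $b$ as follows:

* $\omega\colon\mathbb R\to[0,1]$ is nondecreasing, equals $0$ on $(-\infty,0]$, and equals $1$ on $[1,\infty)$.
* $b\colon(-1,1)\to[0,\infty)$ is even, vanishes on $[-\frac12,\frac12]$, is nondecreasing on $[0,1)$, and tends to $\infty$ at $\pm1$.

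For $(t,x)\in(0,\infty)^{\mathbb N}\times\mathbb R^{\mathbb N}$ put
$$a_{kn}=k\,\omega(n-k-t_k)\,x_n .$$
Note that $a_{kn}=0$ for $k\ge n$. Consider the subspace
$$W=\{(t,x):|a_{kn}|<1\text{ for all }k,n\}\subseteq(0,\infty)^{\mathbb N}\times\mathbb R^{\mathbb N}.$$
We trivialize $W$ in two ways.

*First trivialization: fix $t$.* The conditions involving $x_n$ confine it to a symmetric open interval, possibly $\mathbb R$, which depends only on $t_1,\dots,t_{n-1}$. Define
$$y_n=x_n\Big(1+\sum_{k<n}b(a_{kn})\Big).$$
Since $ab'(a)\ge0$, we have $\partial y_n/\partial x_n\ge1$. Moreover $y_n\to\pm\infty$ at the two ends of the interval. Thus
$$(t_1,\dots,t_{n-1},x_n)\mapsto(t_1,\dots,t_{n-1},y_n)$$
is a diffeomorphism from its open domain onto $(0,\infty)^{n-1}\times\mathbb R$. It follows that $(t,x)\mapsto(t,y)$ is an isomorphism
$$W\simeq(0,\infty)^{\mathbb N}\times\mathbb R^{\mathbb N}\simeq\mathbb R^{\mathbb N}.$$

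*Second trivialization: fix $x$.* On $W$ we have $|x_n|<1/k$ whenever $n\ge k+t_k+1$. Each $t_k$ is locally bounded, so $(|x_n|)$ is equinull on $W$. By (T), $(t,x)\mapsto x$ is a morphism $W\to c_0$. Define
$$u_k=\log t_k-\sum_nb(a_{kn}).$$

Fix $k$. The open sets
$$O_m=\{x\in c_0:\sup_{n>m}|x_n|<1/(2k)\},\qquad m\in\mathbb N,$$
cover $c_0$. For $x\in O_m$ and $n>m$, the condition $|a_{kn}|<1$ is automatic and $b(a_{kn})=0$, whatever $t_k$ is. In particular, $u_k$ is cylindrical on $W$.

Now fix $(x_1,\dots,x_m)\in\mathbb R^m$. Each $|a_{kn}|$ with $n\le m$ is a continuous nonincreasing function of $t_k$, and it vanishes for $t_k\ge m$. The values $t_k>0$ for which all these numbers are less than $1$ therefore form an interval $(c,\infty)$ with $0\le c<\infty$. On this interval the function
$$u=\log t_k-\sum_{n\le m}b(a_{kn})$$
has derivative at least $1/t_k$, and it tends to $+\infty$ as $t_k\to\infty$. It tends to $-\infty$ as $t_k\downarrow c$: for $c=0$ because of the logarithm, and for $c>0$ because some $|a_{kn}|$ tends to $1$. Hence $(t_k,x_1,\dots,x_m)\mapsto(u,x_1,\dots,x_m)$ is a diffeomorphism from its open domain onto $\mathbb R^{m+1}$.

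For fixed $x$, the conditions on different $t_k$ are independent. So $(t,x)\mapsto((u_k)_k,x)$ is a bijective morphism $W\to\mathbb R^{\mathbb N}\times c_0$. For its inverse, $t_k$ is a smooth function of $(u_k,x_1,\dots,x_m)$ on $\mathbb R^{\mathbb N}\times O_m$. Since $W$ is a subspace of a product, the inverse is a morphism as well. ∎

**Lemma 4.3.** *There are an action $\phi\colon\mathbb R\times c_0\to c_0$ and a function $\tau\colon c_0\to\mathbb R$, both morphisms, such that*
$$\|\phi_tx-x\|\le2,\qquad\tau(\phi_tx)=\tau(x)+t .$$

*Proof.* Let $v\colon\mathbb R\to[0,1]$ be smooth and positive exactly on $(-1,1)$. Let $\theta_t$ be the flow of $\dot a=v(a)$. Then $|\theta_t(a)-a|\le\min(2,|t|)$. For $|a|<1$ we have $\theta_t(a)\to\pm1$ as $t\to\pm\infty$. Put
$$(\phi_tx)_n=\theta_{t/n}(x_n).$$
Since $|(\phi_tx)_n|\le|x_n|+|t|/n$, this action is a morphism by (T). It satisfies the required norm bound.

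Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $[-\frac12,\frac12]$ and $\chi(\pm1)=\pm1$. The sum $N(x)=\sum_n\chi(x_n)$ is locally finite on $c_0$. In
$$N(\phi_tx)-N(x)=\sum_n\big(\chi(\theta_{t/n}(x_n))-\chi(x_n)\big),$$
every term is nondecreasing in $t$ and vanishes at $t=0$. All but finitely many terms tend to $\pm1$ as $t\to\pm\infty$. So $t\mapsto N(\phi_tx)$ is continuous, nondecreasing, and tends to $\pm\infty$. We may therefore define
$$\tau(x)=-\frac{\int_{\mathbb R}t\,v(N(\phi_tx))\,dt}{\int_{\mathbb R}v(N(\phi_tx))\,dt};$$
the integrands have compact support and the denominator is positive. A change of variable gives $\tau(\phi_tx)=\tau(x)+t$.

To see that $\tau$ is cylindrical, fix $x^0$ and choose $L>0$ with $N(\phi_Lx^0)>1$ and $N(\phi_{-L}x^0)<-1$. These inequalities persist for $x$ near $x^0$, so both integrals may be taken over $[-L,L]$. After shrinking the neighbourhood, there is an $m$ such that $|x_n|+L/n<\frac12$ on it for all $n>m$. There the integrands are smooth functions of $(t,x_1,\dots,x_m)$. ∎

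*Proof of Theorem 4.1.* A bijection $\mathbb N\to\mathbb N^2$ identifies $c_0$ with
$$E=\{(x^k)_k\in c_0^{\mathbb N}:\|x^k\|\to0\}=(c_0^{\mathbb N})_\ell,\qquad\ell_k(x)=\|x^k\|.$$
For $s\in\mathbb R^{\mathbb N}$ and $x\in E$ put
$$(\Phi_sx)^k=\tfrac1k\,\phi_{s_k}(kx^k),\qquad\Theta(x)=\big(\tau(kx^k)\big)_k\in\mathbb R^{\mathbb N}.$$
We have $\|(\Phi_sx)^k\|\le\|x^k\|+2/k$. By (T), $\Phi\colon\mathbb R^{\mathbb N}\times E\to E$ is a morphism, and it is an action. The map $\Theta$ is a morphism with $\Theta(\Phi_sx)=\Theta(x)+s$.

Let $Z=\Theta^{-1}(0)$. Then $(s,z)\mapsto\Phi_sz$ is an isomorphism $\mathbb R^{\mathbb N}\times Z\to E$, with inverse $x\mapsto(\Theta(x),\Phi_{-\Theta(x)}x)$. Together with Lemma 4.2 this gives
$$c_0\simeq\mathbb R^{\mathbb N}\times Z\simeq\mathbb R^{\mathbb N}\times\mathbb R^{\mathbb N}\times Z\simeq\mathbb R^{\mathbb N}\times c_0\simeq\mathbb R^{\mathbb N}.\qquad∎$$

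*Proof of Theorem B.* By Theorem 4.1, $c_0$ is a coordinate manifold diffeomorphic to $\mathbb R^{\mathbb N}$. Addition and negation are morphisms, hence smooth. Call this Lie group $G$.

The coordinates $x_n$ are smooth homomorphisms, and the inclusions $\mathbb R^m\to c_0$ are morphisms. By Lemma 3.2, $(dx_n)_n$ identifies $\mathbf L(G)$ with the abelian Lie algebra $\mathbb R^{\mathbb N}$.

(1) A one-parameter subgroup with derivative $v$ has $n$-th coordinate $tv_n$. This forces $v\in c_0$. Conversely, for $v\in c_0$ the map $t\mapsto tv$ is a morphism.

(2) The unit ball of $c_0$ contains no nontrivial subgroup, whereas every $0$-neighbourhood of $\mathbb R^{\mathbb N}$ does.

(3) The function $\sum_n2^{-n}x_n$ is not cylindrical. ∎

## 5. Infinite products of finite-dimensional Lie algebras

Let $(K_j)_{j\in J}$ be connected finite-dimensional Lie groups with Lie algebras $\mathfrak k_j\neq0$. Consider a subgroup $S\subseteq\prod_jK_j$ with a group topology for which the projections $p_j$ are continuous. Call $S$ *admissible* if:

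* (a) $S$ is a coordinate manifold with coordinates $p_j$;
* (b) every $T_1p_F$ is surjective;
* (c) $(\exp v_j)_j\notin S$ for some $v\in\prod_j\mathfrak k_j$.

The group operations of an admissible $S$ are morphisms, so $S$ is a Lie group. By Lemma 3.2, $\mathbf L(S)\cong\prod_j\mathfrak k_j$ as topological Lie algebras. The vector $v$ in (c) is tangent to no one-parameter subgroup, because that subgroup would have to be $t\mapsto(\exp tv_j)_j$.

**Proposition 5.1.** *Every countably infinite product $\prod_nK_n$ has an admissible subgroup $Q$.*

*Proof.* Give $\mathfrak k_n$ the maximum norm of a basis. After scaling the basis down, we may assume:

* $\exp$ maps the open unit ball $B_n$ diffeomorphically onto an open set;
* if $\|x\|,\|y\|<\frac14$, then $\exp x\exp(-y)=\exp z$ with $\|z\|\le2(\|x\|+\|y\|)$.

Put $\ell_n(g)=\min(\|\log g_n\|,\frac12)$ if $g_n\in\exp B_n$, and $\ell_n(g)=\frac12$ otherwise. These functions are continuous, and
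$$\ell_n(gh^{-1})\le2(\ell_n(g)+\ell_n(h))$$
for all $g,h$. (If $\ell_n(g)$ or $\ell_n(h)$ is at least $\frac14$, this is trivial.) By (T), $Q=(\prod_nK_n)_\ell$ is a topological group whose operations are morphisms.

The map $g\mapsto(\log g_n)_n$ is an isomorphism from the open set $\{\sup_n\ell_n<\frac12\}$ onto an open ball in $c_0$. Theorem 4.1 and left translation give (a). The inclusions $K_1\times\dots\times K_m\to Q$ are morphisms, which gives (b). For (c), take $\|v_n\|=\frac12$ for all $n$. ∎

For uncountable products we need groups with a *global* chart, since arbitrary products of such groups are again manifolds. Let $D$ be the set of dyadic rationals in $(0,1]$.

**Proposition 5.2.** *For every connected finite-dimensional Lie group $K\ne\{1\}$, the product $K^D$ has an admissible subgroup $P$ with $P\simeq\mathbb R^{\mathbb N}$.*

*Proof.* Fix a Euclidean norm $|\cdot|$ on $\mathfrak k=\mathbf L(K)$, and let $d$ be the associated left-invariant Riemannian distance. Closed $d$-balls are compact.

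For $n\ge0$, let $\mathcal D_n$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-n}$; we say that these have *level* $n$. Let $\mathcal D=\bigcup_n\mathcal D_n$, and write $\Delta^-,\Delta^+$ for the left and right halves of $\Delta$. For $g\in K^D$, set $g(0)=1$ and
$$g_{[a,b]}=g(a)^{-1}g(b),\qquad\ell_n(g)=(3/2)^n\max_{\Delta\in\mathcal D_n}d(1,g_\Delta).$$
Define $P=(K^D)_\ell$.

*Step 1: $P$ is a topological group.* The binary expansion of $s\in D$ gives
$$d(1,g(s))\le\sum_{n\ge0}(2/3)^n\ell_n(g)\le3\sup_n\ell_n(g).$$
So, for $(g,h)$ near a given point of $P\times P$, all values of $g$ and $h$ lie in one compact subset of $K$. The map $(a,b)\mapsto ab^{-1}$ is Lipschitz on compact sets. Hence, locally on $P\times P$,
$$\ell_n(gh^{-1})\le C(\ell_n(g)+\ell_n(h))$$
with $C$ independent of $n$. Apply (T).

*Step 2: a global substitute for the local group law.* The function $\log(\exp x\exp y)-x-y$ and its first derivative vanish at $(0,0)$. Cutting it off at a sufficiently small scale gives a smooth map $\rho\colon\mathfrak k^2\to\mathfrak k$ that agrees with it near $(0,0)$ and is $\frac13$-Lipschitz for the norm $\max(|x|,|y|)$. Put
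$$x\star y=x+y+\rho(x,y),\qquad\mu(x,y)=(x\star y,\;x-y).$$
The equation $\mu(x,y)=(z,w)$ is equivalent to
$$x=\tfrac12\big(z+w-\rho(x,y)\big),\qquad y=\tfrac12\big(z-w-\rho(x,y)\big).$$
The right-hand side is a $\frac16$-contraction in $(x,y)$. By the contraction principle and the implicit function theorem, $\mu$ is a diffeomorphism of $\mathfrak k^2$. The same equations give
$$\max(|x|,|y|)\le\tfrac35(|z|+|w|). \tag{2}$$

On $\mathfrak k^{\mathcal D}$ put $\alpha_n(x)=(3/2)^n\max_{\Delta\in\mathcal D_n}|x_\Delta|$, and let
$$Y=(\mathfrak k^{\mathcal D})_\alpha,\qquad X=\{x\in Y:x_\Delta=x_{\Delta^-}\star x_{\Delta^+}\text{ for all }\Delta\}.$$
Choosing a basis of $\mathfrak k$ and rescaling coordinates shows that $\mathfrak k\times Y\simeq c_0$.

*Step 3: $X\simeq\mathfrak k\times Y$.* Send $x$ to $(x_{[0,1]},w)$, where $w_\Delta=x_{\Delta^-}-x_{\Delta^+}$. This is a morphism, since $\alpha_n(w)\le2\alpha_{n+1}(x)$.

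Conversely, the data $(x_{[0,1]},w)\in\mathfrak k\times Y$ determine a unique $x\in\mathfrak k^{\mathcal D}$ by the recursion
$$(x_{\Delta^-},x_{\Delta^+})=\mu^{-1}(x_\Delta,w_\Delta).$$
Each $x_\Delta$ is a smooth function of finitely many of the data. By (2), $\alpha_{n+1}(x)\le\frac9{10}(\alpha_n(x)+\alpha_n(w))$, and hence
$$\alpha_n(x)\le(9/10)^n|x_{[0,1]}|+\sum_{m<n}(9/10)^{n-m}\alpha_m(w).$$
The right-hand side is equinull by (1). So the recursion defines an inverse morphism $\mathfrak k\times Y\to X$.

*Step 4: $P\simeq X$.* Let $B_r\subseteq\mathfrak k$ be the open ball of radius $r$. Choose $\varepsilon>0$ so small that:

* $\exp$ maps $B_{3\varepsilon}$ diffeomorphically onto an open set, with $\frac12|x|\le d(1,\exp x)\le2|x|$ on $B_{3\varepsilon}$;
* $\exp(x\star y)=\exp x\exp y$ for $x,y\in B_\varepsilon$.

Note that $B_\varepsilon\star B_\varepsilon\subseteq B_{3\varepsilon}$.

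Given $g\in P$, choose $m$ such that $g_\Delta\in\exp B_\varepsilon$ at all levels $\ge m$. At these levels put $x_\Delta=\log g_\Delta$. From $g_\Delta=g_{\Delta^-}g_{\Delta^+}$ we get $x_\Delta=x_{\Delta^-}\star x_{\Delta^+}$. Use this last equation to define $x_\Delta$ at the levels below $m$. The resulting $x\in X$ does not depend on $m$.

Given $x\in X$, choose $m$ such that $x_\Delta\in B_\varepsilon$ at all levels $\ge m$. At these levels $\exp x_\Delta=\exp x_{\Delta^-}\exp x_{\Delta^+}$. For $s\in D$, let $g(s)$ be the ordered product of the elements $\exp x_\Delta$ over the intervals $\Delta\in\mathcal D_n$ contained in $[0,s]$. This product is independent of $n$ once $n\ge m$ and $2^ns\in\mathbb Z$. We have $g_\Delta=\exp x_\Delta$ at all levels $\ge m$, so $g\in P$.

The two constructions are mutually inverse, since $g$ is determined by the $g_\Delta$ of large level and $x$ by the $x_\Delta$ of large level. In each direction a single $m$ works on a neighbourhood of a given point, because $\sup_n\ell_n$ and $\sup_n\alpha_n$ are locally bounded. Thus all coordinates of both maps are cylindrical. Finally,
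$$\tfrac12\alpha_n(x)\le\ell_n(g)\le2\alpha_n(x)\qquad(n\ge m),$$
so both maps are morphisms by (T).

*Step 5: admissibility.* Steps 2–4 and Theorem 4.1 give $P\simeq c_0\simeq\mathbb R^{\mathbb N}$, and hence (a).

For (b), let $F\subseteq D$ be finite. Extend a given $v\in\mathfrak k^F$ to a Lipschitz map $\xi\colon[0,1]\to\mathfrak k$ with $\xi(0)=0$. The curve $c(t)=(\exp t\xi(s))_{s\in D}$, $|t|<1$, satisfies $\ell_n(c(t))\le C(3/4)^n$. It is therefore smooth in $P$, and $(p_F\circ c)'(0)=v$.

For (c), take $v(s)=0$ for $s<1$, and choose $v(1)$ with $\exp v(1)\ne1$. Then $\ell_n(\exp v)\to\infty$. ∎

**Corollary 5.3.** *If $(\mathfrak s_j)_{j\in J}$ is an infinite family of finite-dimensional simple real Lie algebras, then $\prod_j\Gamma(\mathfrak s_j)$ has an admissible subgroup.*

*Proof.* Partition $J$ according to the isomorphism type of $\mathfrak s_j$. There are only countably many types, so the union $J'$ of the finite classes is countable. Over $J'$ take the full product if $J'$ is finite, and the group $Q$ of Proposition 5.1 otherwise.

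For an infinite class $\Lambda$, with corresponding group $K$, choose a bijection $\Lambda\to\Lambda\times D$ and take $P^\Lambda\subseteq(K^D)^\Lambda\cong K^\Lambda$. The product of all the copies of $P$ that occur is isomorphic to some $\mathbb R^I$.

Hence the product of all the chosen groups satisfies (a). Property (b) holds factorwise. Since $J$ is infinite, at least one factor $Q$ or $P$ occurs, which gives (c). ∎

## 6. Proof of Theorem A

### 6.1. Necessity

Suppose $\mathfrak g=\mathbf L(G)$ is weakly complete, and let $\lambda$ be a continuous linear functional on $\mathfrak g$. By continuity of the adjoint action, there are an open identity neighbourhood $U$ and a closed subspace $V$ of finite codimension such that $|\lambda(\operatorname{Ad}(g)v)|<1$ on $U\times V$. By linearity, $V$ is contained in the closed subspace
$$\mathfrak a=\{v\in\mathfrak g:\lambda(\operatorname{Ad}(g)v)=0\text{ for all }g\in U\}\subseteq\ker\lambda .$$
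The derivative of $g\mapsto\lambda(\operatorname{Ad}(g)v)$ along the left-invariant vector field of $x$ is $g\mapsto\lambda(\operatorname{Ad}(g)[x,v])$. So $\mathfrak a$ is an ideal.

Taking finite intersections, we see that every $0$-neighbourhood contains a closed ideal of finite codimension. Since $\mathfrak g$ is complete, it is the projective limit of its finite-dimensional quotients.

Finite-dimensional Lie algebras are integrable, so it remains to prove part (2). We may ignore 1-connectedness, since we can pass to the universal cover of the identity component. Write $\mathfrak g=\mathfrak r\rtimes\mathfrak s$ with $\mathfrak s=\prod_{j\in J}\mathfrak s_j$.

We first record two properties of the adjoint action of $\Gamma(\mathfrak s)=\prod_j\Gamma(\mathfrak s_j)$. Since finite-dimensional Lie groups have no small subgroups, the action on each $\mathfrak g/\mathfrak i$ factors through a smooth representation of a finite subproduct. As these subproducts are connected, the action preserves every closed $\mathfrak s$-invariant subspace $V=\bigcap_{\mathfrak i}(V+\mathfrak i)$. In particular it preserves $\mathfrak n$ and $\mathfrak e$.

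### 6.2. Infinitely many simple factors

Let $S\subseteq\Gamma(\mathfrak s)$ be admissible, as in Corollary 5.3. In the chart (H2), the conjugation action of $S$ on $\Gamma(\mathfrak r)$ is
$$s\cdot(x,y)=(\operatorname{Ad}(s)x,\operatorname{Ad}(s)y).$$
Every continuous linear functional on $\mathfrak g$ factors through some $\mathfrak g/\mathfrak i$, and the projections of $S$ to finite subproducts are smooth. Hence this action is smooth. Its derived action is the given action of $\mathfrak s$ on $\mathfrak r$, as one checks in each $\mathfrak g/\mathfrak i$.

Therefore $\Gamma(\mathfrak r)\rtimes S$ is a Lie group with Lie algebra $\mathfrak g$. Its one-parameter subgroups project to one-parameter subgroups of $S$. So the vector $v\in\mathfrak s$ from (c) is tangent to none of them.

### 6.3. Finitely many simple factors

Now $M=\Gamma(\mathfrak s)$ is finite-dimensional, and $\mathfrak n\times\mathfrak e\cong\mathbb R^I$ with $I$ infinite. By (H3), $H=\Gamma(\mathfrak g)$ is a Lie group with underlying manifold $M\times\mathbb R^I$. Write $g=(g_M,(g_i)_{i\in I})$.

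**Claim.** *Each coordinate $(gh^{-1})_i$ depends, globally, only on $g_M$, $h_M$ and finitely many real coordinates of $g$ and $h$.*

Write $e^x$ for $\exp x$, and let $g=e^xe^ys$, $h=e^{x'}e^{y'}s'$ and $gh^{-1}=e^{x''}e^{y''}s''$, as in (H1) and (H2). Projecting to $M$ and to $\mathfrak r/\mathfrak n$ gives
$$s''=ss'^{-1},\qquad y''=y-\operatorname{Ad}(s'')y',$$
and then
$$e^{x''}=e^xe^ye^{-\operatorname{Ad}(s'')y'}e^{-\operatorname{Ad}(s'')x'}e^{-y''}.$$
Let $q=q_{\mathfrak i}$. The nilpotent ideal $q(\mathfrak n)$ corresponds to a connected normal subgroup of the 1-connected group $\Gamma(\mathfrak g/\mathfrak i)$. That subgroup is 1-connected, so $\exp$ is injective on $q(\mathfrak n)$. The formulas thus show that $qx''$ and $qy''$ are determined by $s,s',qx,qy,qx',qy'$.

Each real coordinate on $\mathfrak n\times\mathfrak e$ factors through some map $(x,y)\mapsto(qx,qy)$. Each such map depends on only finitely many real coordinates. This proves the Claim.

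Choose finite subsets $\emptyset=F_0\subsetneq F_1\subsetneq\cdots$ of $I$ such that the $F_n$-coordinates of $gh^{-1}$ depend only on the $M$-components and the $F_{n+1}$-coordinates of $g$ and $h$. Choose a proper continuous function $\nu\colon M\to[0,\infty)$, and for $n\ge1$ put
$$|g|_n=\max\big(\nu(g_M),\ \max_{i\in F_n}|g_i|\big).$$
By compactness, we can choose numbers $R_0=0$, $R_1=1$ and $R_{m+1}\ge R_m+1$ recursively so that
$$1\le n\le m,\quad|g|_{n+1}\le R_m,\quad|h|_{n+1}\le R_m\quad\Longrightarrow\quad|gh^{-1}|_n\le R_{m+1}.$$
Let $\sigma$ be an odd increasing diffeomorphism of $\mathbb R$ with $\sigma(R_m)=m$. Then
$$\sigma(|gh^{-1}|_n)\le2+\max\big(n,\ \sigma(|g|_{n+1}),\ \sigma(|h|_{n+1})\big),$$
as one sees by taking for $m$ the ceiling of the maximum. So the functions $\ell_n(g)=\sigma(|g|_n)/n^2$ satisfy
$$\ell_n(gh^{-1})\le\frac{n+2}{n^2}+4\ell_{n+1}(g)+4\ell_{n+1}(h).$$
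The set $G=H_\ell$ contains $1$. By (T), it is a subgroup of $H$ whose operations are morphisms.

To identify $G$ as a coordinate space, let $I_0=\bigcup_nF_n$. For $i\in F_n\setminus F_{n-1}$ put $z_i=\sigma(g_i)/n^2$, and let $\zeta_n=\max_{i\in F_n\setminus F_{n-1}}|z_i|$. Then
$$\zeta_n\le\ell_n=\max\Big(\frac{\sigma(\nu(g_M))}{n^2},\ \max_{m\le n}(m/n)^2\zeta_m\Big).$$
By (1) and (T), replacing $g_i$ by $z_i$ for $i\in I_0$ gives an isomorphism
$$G\simeq M\times c_0(I_0)\times\mathbb R^{I\setminus I_0}.$$
In particular $G\neq H$. By Theorem 4.1, $G$ is a coordinate manifold, and hence a Lie group.

The inclusions $M\times\mathbb R^F\to G$, for $F$ finite, are morphisms. By Lemma 3.2, the smooth inclusion $G\to H$ induces an isomorphism $\mathbf L(G)\to\mathfrak g$.

If every element of $\mathfrak g$ were tangent to a one-parameter subgroup of $G$, then $G$ would contain $\exp_H(\mathfrak g)$. That set generates $H=\exp(\mathfrak n)\exp(\mathfrak e)M$, contradicting $G\ne H$. This completes the proof of Theorem A. ∎

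## 7. Proof of Theorem C

By §6.1, $\mathfrak g=\mathbf L(G)$ is a pro-Lie algebra. The implication (3)⇒(1) is (H4).

Let $\widetilde G$ be the universal cover of $G$. By (M), each $q_{\mathfrak i}$ integrates to a smooth homomorphism $\pi_{\mathfrak i}\colon\widetilde G\to\Gamma(\mathfrak g/\mathfrak i)$. It is surjective, because its differential is surjective and its target is connected and finite-dimensional.

**Lemma 7.1.** *Every smooth real function on an open subset of $\widetilde G$ is locally of the form $\varphi\circ\pi_{\mathfrak i}$ with $\varphi$ smooth.*

*Proof.* Let $f$ be smooth near $g_0$. By continuity of $(g,v)\mapsto df(g\cdot v)$ and linearity in $v$, there is an ideal $\mathfrak i$ such that $df$ vanishes on $g\cdot\mathfrak i=\ker T_g\pi_{\mathfrak i}$ for all $g$ near $g_0$.

By Lemma 3.1, on a small chart domain $V_0\times\mathbb R^{I\setminus F}$ both $f$ and $\pi_{\mathfrak i}$ depend only on the finite-dimensional factor $V_0$. On $V_0$, the map $\pi_{\mathfrak i}$ is a submersion and $df$ vanishes on the kernel of its differential. The local normal form of a submersion gives $\varphi$. ∎

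We also need the following consequence of (H2) and (H3). If $\mathfrak h$ is smooth, there are an open identity neighbourhood $V\subseteq\Gamma(\mathfrak h)$ and smooth maps $\xi_1,\dots,\xi_6\colon V\to\mathfrak h$, vanishing at $1$, such that
$$g=\exp\xi_1(g)\cdots\exp\xi_6(g)\qquad(g\in V). \tag{3}$$
Two factors come from $\mathfrak n$ and $\mathfrak e$. Three come from the Iwasawa diffeomorphism $\mathbb R^3\to\widetilde{\mathrm{SL}}_2(\mathbb R)$, which is a product of three one-parameter subgroups, applied in every $\mathfrak{sl}_2(\mathbb R)$-factor simultaneously. The last is a local logarithm on the remaining finite-dimensional semisimple factor. In particular, $\exp(\mathfrak h)$ generates $\Gamma(\mathfrak h)$.

**(1)⇒(2).** The pro-Lie group $G$ is locally contractible. By (H5), there is an isomorphism of topological groups $f\colon H\to\widetilde G$, where $H=\Gamma(\mathfrak h)$ and $\mathfrak h$ is smooth. Give $H$ its regular Lie group structure.

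Each $\pi_{\mathfrak i}\circ f$ is smooth by (H4). Applying Lemma 7.1 to the components of charts of $\widetilde G$, we see that $f$ is smooth.

The map $\mathbf L(f)$ is injective: if $\mathbf L(f)x=0$, then $f(\exp tx)=1$ for all $t$, so $x=0$.

Since $\exp(\mathfrak h)$ generates $H$, the image of $\pi_{\mathfrak i}\circ f$ lies in the integral subgroup with Lie algebra $q_{\mathfrak i}(\mathbf L(f)\mathfrak h)$. As $\pi_{\mathfrak i}\circ f$ is surjective, this subalgebra is all of $\mathfrak g/\mathfrak i$. So $\mathbf L(f)$ has dense image, and it is an isomorphism by (W).

Now $f\circ\exp_H\circ\,\mathbf L(f)^{-1}$ is a smooth exponential function of $\widetilde G$, and it projects to one of $G$.

**(2)⇒(3).** By (H3), $\mathfrak g$ is smooth and $\Gamma(\mathfrak g)$ is regular. The exponential function of $G$ lifts to one of $\widetilde G$. By (M), there is a smooth homomorphism $p\colon\widetilde G\to\Gamma(\mathfrak g)$ with $\mathbf L(p)=\mathrm{id}$. Using formula (3) for $\mathfrak h=\mathfrak g$, define
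$$\psi\colon V\to\widetilde G,\qquad\psi(g)=\exp_{\widetilde G}\xi_1(g)\cdots\exp_{\widetilde G}\xi_6(g).$$
Then $\psi$ is smooth, $\psi(1)=1$ and $p\circ\psi=\mathrm{id}_V$.

Let $U\subseteq p^{-1}(V)$ be a connected open identity neighbourhood. The smooth map $r(g)=\psi(p(g))g^{-1}$ on $U$ satisfies $p\circ r=1$. Every tangent map of $p$ is injective, so $Tr=0$ and $r\equiv1$. Thus $p$ maps $U$ diffeomorphically onto the open set $\psi^{-1}(U)$.

It follows that $p$ is a covering homomorphism onto a 1-connected group, and hence an isomorphism of Lie groups. So $\widetilde G$ is regular, and therefore so is $G$. ∎

## 8. Proof of Theorem D

The implications (3)⇒(1)⇒(2) are clear. Assume (2).

The condition for $k=0$ shows that the path component $G_0$ of $1$ is an open subgroup. It is therefore closed, and a connected pro-Lie group. By (H5), it is homeomorphic to $\mathbb R^I\times C\times A$. By translation, every point of $G_0$ has a neighbourhood as in (2). The retracts $C$ and $A$ are thus path-connected and satisfy (2).

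*The group $C$ is a Lie group.* By [HM1, Theorem 9.19], there are 1-connected compact simple Lie groups $C_j$ and surjective continuous homomorphisms
$$\prod_jC_j\to C\to\prod_jC_j/Z(C_j)$$
whose composite is the natural quotient map. All but finitely many $C_j$ map into the identity neighbourhood of $C$ provided by (2). For such $j$, the map $\pi_3(C_j)\to\pi_3(C_j/Z(C_j))$ would be zero. But this map is induced by a covering, so it is an isomorphism, and $\pi_3(C_j)\cong\mathbb Z$. Hence the family is finite, and $C$ is a Lie group.

*The group $A$ is a torus.* Since $A$ is path-connected, its character group satisfies $\operatorname{Ext}(\widehat A,\mathbb Z)=0$ [HM1, Theorem 8.30]. The identity neighbourhood provided by (2) contains the annihilator of some finite set $F\subseteq\widehat A$.

Each $\varphi\in\operatorname{Hom}(\widehat A,\mathbb Z)$ defines a loop $c\colon\mathbb T\to A$ by $\chi(c(z))=z^{\varphi(\chi)}$. If $\varphi|_F=0$, this loop lies in the annihilator of $F$ and is null-homotopic. Then every $\chi\circ c$ has degree zero, so $\varphi=0$. Thus $\operatorname{Hom}(\widehat A,\mathbb Z)$ embeds in $\mathbb Z^F$.

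An abelian group $B$ for which $\operatorname{Hom}(B,\mathbb Z)$ and $\operatorname{Ext}(B,\mathbb Z)$ are both countable is finitely generated [Ha, Proposition 3F.12]. So $\widehat A$ is finitely generated, and $A$ is a torus.

*Existence.* We have shown that $G_0$ is locally contractible. By (H5) and (H3), it has a compatible regular Lie group structure whose Lie algebra is pro-Lie. Conjugations by elements of $G$ are smooth on $G_0$ by (H4). Hence the structure extends by translation to a Lie group structure on $G$.

*Uniqueness.* Any compatible structure with a weakly complete model space has a pro-Lie algebra by §6.1. It is regular by Theorem C, applied to $G_0$. By (H4), continuous homomorphisms between groups with such structures are smooth. Applying this to the identity map of $G$ gives uniqueness.

Finally, the pro-Lie groups $(\mathbb Z/2)^{\mathbb N}$, $\mathbb T^{\mathbb N}$ and $\mathrm{SU}(2)^{\mathbb N}$ violate (2) only for $k=0$, $k=1$ and $k=3$, respectively. So none of the three dimensions can be omitted. ∎
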